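\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of uniform estimates]
{An elementary proof of the uniform estimates for the Fourier transform
of surface carried measures in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikromov and M\"uller proved that the Fourier transform of a smooth measure
on a small piece of a smooth, finite type surface in $\RR^3$ is
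$O(|\xi|^{-1/h}\log^\nu|\xi|)$, where $h$ is the height and $\nu$ is
Varchenko's exponent. We give a short, self-contained proof of this theorem
for all heights. The analytic tools are integration by parts, van der
Corput's lemma and stationary phase in one variable. We do not need the
existence of adapted coordinates, resolution of singularities, or
Duistermaat's estimates for simple singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a simpler proof of the main result of
I.\,A.~Ikromov and D.~M\"uller in \cite{IM}, a uniform estimate for
two-dimensional oscillatory integrals with smooth phase. We begin with the
terminology, most of which is due to A.\,N.~Varchenko \cite{Va}.

Let $\phi$ be smooth and real-valued near the origin of $\RR^2$, with
$\phi(0)=0$ and $\nabla\phi(0)=0$. Its \emph{Taylor support} $\T(\phi)$ is
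the set of multi-indices $\al$ with $\pa^\al\phi(0)\ne0$. We assume that
$\phi$ is of \emph{finite type}, which means that $\T(\phi)\ne\emptyset$.
The \emph{Newton polyhedron} is the convex hull of $\T(\phi)+\RR_+^2$. The
diagonal enters it at a point $(d_x,d_x)$. The number $d_x$ is the
\emph{Newton distance} in the coordinates $x$, and the smallest face
containing $(d_x,d_x)$ is the \emph{principal face}.

The \emph{height} $h$ is the supremum of $d_y$ over all smooth local
coordinate systems $y$ centered at the origin, and $y$ is \emph{adapted} if
$d_y=h$. \emph{Varchenko's exponent} $\nu$ equals $1$ if $h\ge2$ and the
principal face is a vertex in some adapted system. It equals $0$ otherwise.

\begin{thm}\label{main}
There are a neighborhood $\Om$ of the origin and a constant $C$ such that
\begin{equation}\label{est}
\Big|\int_{\RR^2}e^{i(\xi_3\phi(x)+\xi_1x_1+\xi_2x_2)}\eta(x)\,dx\Big|
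\le C\|\eta\|_{C^2}\,(\log(2+|\xi|))^{\nu}\,(1+|\xi|)^{-1/h}
\end{equation}
for all $\eta\in C_0^\infty(\Om)$ and all $\xi\in\RR^3$.
\end{thm}

This is Theorem 1.1 of \cite{IM}, where it is stated with the larger norm
$\|\eta\|_{C^3}$.

\begin{remarks}
(a) For analytic $\phi$ the estimate is due to Varchenko \cite{Va} when
$\xi_1=\xi_2=0$, and to V.\,N.~Karpushkin \cite{Ka} in general. For smooth
$\phi$, J.\,J.~Duistermaat \cite{Du} settled the case $h<2$, and Y.~Colin de
Verdi\`ere \cite{CdV} certain cases with $h=2$. Ikromov, Kempe and M\"uller
\cite{IKM} obtained \eqref{est} up to a logarithm. The results of \cite{IM}
on sharpness and on Fourier restriction are not discussed here.

(b) The proof in \cite{IM}, surveyed in \cite{Mu}, has three substantial
inputs. The first is the construction and characterization of adapted
coordinates for smooth functions \cite{IMa}. The second is the decomposition
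into homogeneous and transition domains from \cite{IKM}, with the estimates
proved there. The third is Duistermaat's theorem, which is used for $h<2$
and again for $2<h\le3$. M.~Greenblatt \cite{Gb} found another proof for
$h\ge3$, based on resolution of singularities. We use none of these results.

(c) Several ideas are borrowed. Lemma \ref{shear} is Varchenko's algorithm
with a different stopping rule. Dyadic rescaling combined with Euler's
identity comes from \cite{IKM,IM}, and the reduction to the two model phases
of Lemma \ref{cubic} follows \cite{IM}. Dyadic rectangles are used with
Newton polyhedra in \cite{PS,Gb,Gi}. The notion of stability in Section
\ref{local} goes back to \cite{Du,Ka}. Lemma \ref{cubic} and the estimates
for $h<2$ are consequences of \cite{Du}, and we only supply direct proofs.
For other decompositions governed by the Hessian of a cubic phase, see
\cite{Gr}.
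\end{remarks}

We next describe our substitute for adapted coordinates. Let $f$ be the
expression of $\phi$ in some local coordinates $y$. For $w>0$ put
\[
n_w:=\min\{\al_1+w\al_2:\al\in\T(f)\},
\]
and let $f_w$ be the sum of those Taylor terms of $f$ for which the minimum
is attained. The point $(d_y,d_y)$ lies in the Newton polyhedron of $f$, so
\begin{equation}\label{height}
n_w\le h(1+w).
\end{equation}
This inequality and the definition of $\nu$ are all that the proof uses
about $h$ and $\nu$. Throughout, $B\ge2$ denotes the order of vanishing of
$\phi$ at the origin. Taking $w=1$ gives $h\ge B/2\ge1$.

\begin{lemma}\label{shear}
Assume that $B>\max\{h,2\}$ and $\pa_2^B\phi(0)\ne0$. Then there are
$a\ge1$ and a real polynomial $\psi$ of degree less than $a$, with
$\psi(0)=0$, for which the following holds. Put
\[
f(y):=\phi(y_1,y_2+\psi(y_1)),\quad P:=f_a,\quad n:=n_a,\quad
d:=\frac n{1+a}\le h.
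\]
Let $y_1^Ay_2^D$ be the monomial of $P$ of highest degree in $y_2$, and let
$m(P)$ be the largest multiplicity of a real root of $P(\pm1,\cdot)$, or $0$
if there is no such root. Then:
\begin{enumerate}
\item[(i)] $m(P)\le\max\{h,2\}<D$.
\item[(ii)] If $m(P)=d=h\ge2$, then $\nu=1$.
\item[(iii)] If $0<w<a$, then all monomials of $f_w$ have degree at least
$D$ in $y_2$, and all non-zero roots of $f_w(\pm1,\cdot)$ have multiplicity
less than $h$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. The coordinates $y$ need not be adapted. For
example, $\phi=(x_1+x_2)(x_2-x_1^2)^3$ has height $3$ and Newton distance
$7/3$, and we may take $\psi=0$, $a=1$.

For $h>2$ we cut the $y$-plane into dyadic rectangles and rescale each of
them to unit size. The rescaled phases have only very simple limits. A
compactness argument then gives one estimate for all rectangles, and one
geometric series sums it. For $h\le2$ the lemma leaves only a short list of
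polynomials $P$, which we treat directly.

Writing a surface locally as a graph over its tangent plane, we obtain the
geometric form of the theorem.

\begin{cor}
Let $S\subset\RR^3$ be a smooth surface of finite type with surface measure
$dS$. Let $h$ and $\nu$ belong to the function whose graph over the tangent
plane at $x^0\in S$ is $S$. Then, for smooth $\rho$ supported sufficiently
near $x^0$,
\[
|\widehat{\rho\,dS}(\xi)|\le
C\|\rho\|_{C^2}(\log(2+|\xi|))^{\nu}(1+|\xi|)^{-1/h}.
\]
\end{cor}

\section{Local estimates which are stable under perturbation}\label{local}

All phase functions are smooth and real-valued. We call $G$
\emph{$\si$-stable at $x^0\in\RR^2$} if $x^0$ has arbitrarily small
neighborhoods $U$ for which there are $N$, $\ve>0$ and $C$ such that
\begin{equation}\label{stable}
\Big|\int e^{i\La F}u\,dx\Big|\le C\|u\|_{C^2}(1+\La)^{-\si}
\end{equation}
whenever $\La\ge0$, $u\in C_0^\infty(U)$ and $\|F-G\|_{C^N(U)}<\ve$. Only
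$\La\ge1$ has to be checked. The property is preserved under smooth changes
of variables and when $\si>0$ is decreased.

We use van der Corput's lemma in the following form \cite[Ch.~VIII,
\S1.2]{St}: if $j\ge2$ and $|g^{(j)}|\ge1$ on a compact interval $I$, then
\[
\Big|\int_Ie^{i\La g}v\,dz\Big|\le
C_j\La^{-1/j}\big(\|v\|_\infty+\|v'\|_{L^1(I)}\big).
\]
We also use that, for $v$ supported in a fixed interval,
\[
\int e^{\pm i\La z^2}v(z)\,dz
=c_\pm\La^{-1/2}v(0)+O(\La^{-1}\|v\|_{C^2}).
\]
Indeed, by Parseval's formula and $|e^{i\theta}-1|\le2|\theta|^{1/2}$, the
error is at most $C\La^{-1}\int|\zeta\,\hat v(\zeta)|\,d\zeta$.

Suppose that $\pa_2G(x^0)=0\ne\pa_2^2G(x^0)$. For $F$ close to $G$, the
equation $\pa_2F=0$ defines near $x^0$ a graph over the $x_1$-axis. Let
$F^\flat(x_1)$ be the value of $F$ on this graph. It depends continuously on
$F$, and
\[
(F^\flat)''=\det\nabla^2F/\pa_2^2F\quad\text{on the graph.}
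\]
Replacing $x_2$ by a variable $z$ with $F=F^\flat(x_1)\pm z^2$, we get
\begin{equation}\label{sp}
\int e^{i\La F}u\,dx=\La^{-1/2}\int e^{i\La F^\flat}u^\flat\,dx_1
+O(\La^{-1}\|u\|_{C^2}),
\end{equation}
with $\|u^\flat\|_{C^1}\le C\|u\|_{C^2}$. This holds uniformly for $F$ close
to $G$ and $u$ supported near $x^0$.

\begin{lemma}\label{basic}
At the point $x^0$, the function $G$ is
\begin{enumerate}
\item[(a)] $1/j$-stable if $j\ge2$ and $\pa_e^jG(x^0)\ne0$ for some
direction $e$; in particular it is $1/2$-stable if $\nabla^2G(x^0)\ne0$;
\item[(b)] $(1/2+1/j)$-stable if $\pa_2G(x^0)=0\ne\pa_2^2G(x^0)$, $j\ge2$
and $(G^\flat)^{(j)}(x_1^0)\ne0$;
\item[(c)] $1$-stable if $\nabla G(x^0)\ne0$ or $\det\nabla^2G(x^0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply van der Corput's lemma on lines parallel to $e$ for (a), and to the
right-hand side of \eqref{sp} for (b). In (c), integrate by parts if
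$\nabla G(x^0)\ne0$. Otherwise rotate and use (b) with $j=2$.
\end{proof}

The next lemma replaces Duistermaat's theorem when $2<h\le3$.

\begin{lemma}\label{cubic}
Let $G(x)=g(x_1)+x_2^kR(x)$ near $x^0=(x_1^0,0)$, where $k\in\{3,4\}$,
$R(x^0)\ne0$ and $g''(x_1^0)=0\ne g'''(x_1^0)$. Then $G$ is $\si$-stable at
$x^0$ for every $\si<1/2$.
\end{lemma}

\begin{proof}
Let $U$ be a small square centered at $x^0$, let $F$ be close to $G$, and
let $\La\ge1$ and $\|u\|_{C^2}=1$. Put
\[
\om:=\La^{-1/3}+|\pa_1^2F|+|\pa_2^2F|.
\]
On $U$, this function and its three summands have a common Lipschitz
constant $L\ge1$, independent of $F$ and $\La$. Subdivide $U$ dyadically,
stopping at a square $\Delta$ as soon as its side $\varrho$ satisfies
$10L\varrho\le\min_\Delta\om$. We obtain a finite partition of $U$. On each
square, $\om\sim\varrho$, and one of the three summands is $\gtrsim\varrho$
throughout.

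If this summand is $\La^{-1/3}$, the square contributes at most
$\varrho^2\lesssim\La^{-1/2}\varrho^{1/2}$. Otherwise van der Corput's lemma
in $x_1$ or in $x_2$ gives $O(\varrho(\La\varrho)^{-1/2})$, which is the
same bound. Hence
\[
\Big|\int e^{i\La F}u\,dx\Big|\lesssim\La^{-1/2}\sum_\Delta\varrho^{1/2}
\lesssim\La^{-1/2}\int_U\om^{-3/2}\,dx .
\]

Since $|\pa_1^3F|\sim1$, the zero set of $\pa_1^2F$ in $U$ is a graph
$x_1=\gamma(x_2)$. With $p(x_2):=\pa_2^2F(\gamma(x_2),x_2)$ we have
\[
\om\gtrsim\La^{-1/3}+|x_1-\gamma(x_2)|+|p(x_2)|.
\]
For $F=G$, the function $p$ vanishes at $0$ to order exactly $k-2\le2$. So
$|p^{(k-2)}|\gtrsim1$ for $F$ close to $G$, and the set $\{|p|\le t\}$ has
measure $O(t^{1/2})$. Therefore
\[
\int_U\om^{-3/2}\,dx\lesssim\int(\La^{-1/3}+|p|)^{-1/2}\,dx_2
\lesssim\log(2+\La).\qedhere
\]
\end{proof}

Finally, stability can be tested on limits.

\begin{lemma}\label{compact}
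Let $K$ be a compact subset of an open set $V$, and let $\F_\rho$, $\rho>0$,
be families of phases on $V$. Suppose that every sequence
$F_j\in\F_{\rho_j}$ with $\rho_j\to0$ has a subsequence which converges in
$C^\infty(V)$ to a function that is $\si$-stable at every point of $K$. Then
there are $\rho$ and $C$ such that \eqref{stable} holds for all
$F\in\F_\rho$ and all smooth $u$ supported in $K$.
\end{lemma}

\begin{proof}
Otherwise some $F_j\in\F_{1/j}$ violates \eqref{stable} with $C=j$. Pass to
a convergent subsequence, and cover $K$ by finitely many of the neighborhoods
$U$ belonging to its limit. A partition of unity gives \eqref{stable} with a
fixed $C$ for all large $j$ in the subsequence, a contradiction.
\end{proof}

\section{Uniform estimates for finite type phase functions}

In this section we prove Theorem \ref{main}. Let $J(\xi)$ be the integral in
\eqref{est}, and let $\|\eta\|_{C^2}=1$. Linear changes of coordinates do
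not affect the statement, so we may assume that $\pa_2^B\phi(0)\ne0$.

Given $\delta>0$, take $\Om$ so small that $|\nabla\phi|\le\delta/2$ on it.
If $|(\xi_1,\xi_2)|\ge\delta|\xi_3|$, an integration by parts gives
$|J(\xi)|\lesssim(1+|\xi|)^{-1}$, which suffices since $h\ge1$. Bounded
$\xi$ are trivial. After a complex conjugation we may thus assume that
\[
\la:=\xi_3\ge2,\qquad|(\xi_1,\xi_2)|\le\delta\la ,
\]
and we must show that $|J(\xi)|\lesssim\la^{-1/h}(\log\la)^\nu$.

All our sums will have the following form. If $p,\si>0$ and $z\le1$ runs
through a geometric progression with ratio at least $2$, then
\begin{equation}\label{sum}
\sum_zz^p(1+\la z)^{-\si}\le C_{p,\si}
\begin{cases}\la^{-\min\{p,\si\}},&p\ne\si,\\
\la^{-p}\log\la,&p=\si.\end{cases}
\end{equation}

\subsection{The case where $B\le\max\{h,2\}$}

Since $\delta$ may be taken small, it suffices to show that $\phi$ is
$1/h$-stable at the origin. If $B\le h$, this follows from Lemma
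\ref{basic}(a).

Otherwise $h<B=2$. In suitable coordinates $(x_1,z)$ we have
$\phi=\phi^\flat(x_1)\pm z^2$. Let $\mu\ge2$ be the order of vanishing of
$\phi^\flat$ at $0$. If $\mu$ were infinite, \eqref{height} with
$w\to\infty$ would give $h\ge2$. So $\mu$ is finite, and \eqref{height} with
$w=\mu/2$ gives $1/h\le1/2+1/\mu$. Now apply Lemma \ref{basic}(b).

\medskip
From now on $B>\max\{h,2\}$, and we use the notation of Lemma \ref{shear}.
We absorb the linear term of $\psi$ into a linear change of the coordinates
$x$. Then
\[
\psi(y_1)=by_1^{m_1}+O(y_1^{m_1+1}),\qquad m_1\ge2,
\]
where $b\ne0$ unless $\psi=0$. In the latter case we put $b:=0$, $m_1:=2$.

\subsection{The case where $2<h<B$}

In the coordinates $y$,
\[
J(\xi)=\int e^{i(\la f(y)+\xi_1y_1+\xi_2y_2+\xi_2\psi(y_1))}
\tilde\eta(y)\,dy,\qquad\|\tilde\eta\|_{C^2}\lesssim1.
\]
The conclusions of Lemma \ref{shear} are symmetric under $y_1\mapsto-y_1$,
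so we only consider the half-plane $y_1>0$.

\subsubsection{Decomposition into rectangles}

Fix $\beta\in C_0^\infty((-2,2))$ with $\beta=1$ on $[-1,1]$. Put
$\chi(z):=\beta(z)-\beta(2z)$, $\chi_0:=\beta$, and $\chi_l:=\chi$ for
$l\ge1$. The functions
\[
\chi(y_1/s)\,\chi_l(y_2/t),\qquad s\in2^{\mathbb Z},\quad l\ge0,\quad
t:=2^ls^a,
\]
form a partition of unity on the half-plane. Let $J_{s,l}$ be the
corresponding pieces of the integral. By shrinking $\Om$ we can make $s$ and
$t$ as small as we please in all non-zero pieces. Put
\begin{gather*}
M:=\max_{\al\in\T(f)}s^{\al_1}t^{\al_2},\qquad
f_{s,t}(y):=M^{-1}f(sy_1,ty_2),\\
\La:=\max\{\la M,\ |\xi_1|s,\ |\xi_2|t,\ |b\xi_2|s^{m_1}\}.
\end{gather*}
Rescaling gives $J_{s,l}=st\int e^{i\La F}u\,dy$, where
$\|u\|_{C^2}\lesssim1$ and
\begin{equation}\label{F}
F(y)=\La^{-1}\big(\la Mf_{s,t}(y)+\xi_1sy_1+\xi_2ty_2+\xi_2\psi(sy_1)\big).
\end{equation}
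The amplitude $u$ is supported in $K:=[\frac12,2]\times[-2,2]$ if $l=0$, and
in $K:=[\frac12,2]\times\{\frac12\le|y_2|\le2\}$ if $l\ge1$. We shall apply
Lemma \ref{compact} separately to these two families.

\subsubsection{The limits of the rescaled phases}

Consider a sequence of phases \eqref{F} with $s,t\to0$ and arbitrary $\xi$,
where either $l=0$ throughout or $l\ge1$ throughout. Limits are taken in
$C^\infty$ on bounded sets.

\begin{lemma}\label{limits}
Along a subsequence, $f_{s,t}$ converges to a polynomial $Q\ne0$, and one of
the following holds:
\begin{enumerate}
\item[(1)] $l\ge1$, and $Q$ is a multiple of a monomial $y^\al$ with
$\al_2\ge3$.
\item[(2)] $t/s^w\to\theta\in(0,\infty)$ for some $w\in(0,a]$, and $Q$ is a
multiple of $f_w(y_1,\theta y_2)$. Here $w=a$ if $l=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M\ge t^B$ and $\max\{s,t\}\le t^{1/a}$. So the Taylor remainder of
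$f$ of any order greater than $aB$ contributes $o(1)$ to $f_{s,t}$, with all
derivatives. Only finitely many Taylor terms remain. Along a subsequence,
their coefficients in $f_{s,t}$ converge, and $M$ is attained at a fixed
$\al$. Thus $f_{s,t}\to Q$, and $y^\al$ occurs in $Q$.

If $t/s^w$ has a finite positive limit, then $Q$ is a multiple of
$f_w(y_1,\theta y_2)$ by the definition of $f_w$. This settles $l=0$.

Let $l\ge1$. Then $t=s^{w'}$ with a varying $w'\in(0,a)$, and $y^\al$ occurs
in $f_{w'}$. So $\al_2\ge D\ge3$ by Lemma \ref{shear}(iii). If $Q$ has no
other monomial, (1) holds. If $Q$ also contains $y^{\al'}$, then
$s^{\al_1-\al_1'}t^{\al_2-\al_2'}$ has a finite positive limit. As $s\to0$,
this forces $\al_2\ne\al_2'$, so $t/s^w$ has a finite positive limit for
some $w$. Since $s^a\le t\to0$, we have $0<w\le a$, and (2) holds.
\end{proof}

Along a further subsequence, $F$ therefore converges to
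\[
G(y)=c_0Q(y)+c_1y_1+c_2y_2+c_3y_1^{m_1},\qquad\max_j|c_j|=1,
\]
where $c_2=\lim\xi_2t/\La$ and $c_3=\lim b\xi_2s^{m_1}/\La$.

We now fix the exponent $\si$. If $m(P)=h$, put $\si:=1/h$. Otherwise
$m(P)<h$, and we choose $\si>1/h$ such that $\si<1/j$ for every integer $j$
with $2\le j<h$. In both cases $\si<1/2$.

\begin{lemma}\label{key}
$G$ is $\si$-stable at every point $y^0\in K$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} we may assume that $\nabla G$ and $\nabla^2G$ vanish at
$y^0$. Then $c_0\ne0$, since otherwise $c_3$, $c_2$ and $c_1$ would all
vanish. Hence $\pa_2^2Q(y^0)=\pa_1\pa_2Q(y^0)=0$. This excludes case (1) of
Lemma \ref{limits}, in which $y_2^0\ne0$.

In case (2) we write
\[
Q(y)=y_1^{n_w}q(y_2/y_1^w),\qquad z_0:=y_2^0/(y_1^0)^w.
\]
Here $q$ is a polynomial with $3\le\deg q\le n_w/w$. From $\pa_2^2Q(y^0)=0$
we get $q''(z_0)=0$. Then $\pa_1\pa_2Q(y^0)=0$ reads $(n_w-w)q'(z_0)=0$. So
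$q'(z_0)=0$, and consequently $c_2=0$. Let $k$ be the order of vanishing of
$q-q(z_0)$ at $z_0$, so that $3\le k\le n_w/w$. In the coordinates $y_1$ and
$v:=y_2-z_0y_1^w$,
\[
G=g(y_1)+v^kR(y_1,v),\qquad
g(y_1):=c_0q(z_0)y_1^{n_w}+c_1y_1+c_3y_1^{m_1},
\]
with $R(y_1^0,0)\ne0$ and $g''(y_1^0)=0$.

\emph{Assume first that $c_3=0$.} Then $g''(y_1^0)=0$ gives $q(z_0)=0$
unless $n_w=1$. But $n_w\ge2$: this is clear for $w\ge1$, while for $w<1$
the polynomial $f_w$ is a multiple of $y_2^B$ and $z_0\ne0$, which
contradicts $q''(z_0)=0$. So $k$ is the multiplicity of a real root of
$f_w(1,\cdot)$. If $w=a$, then $k\le m(P)\le h$. If $w<a$, then $l\ge1$, the
root is non-zero, and $k<h$ by Lemma \ref{shear}(iii). In either case
$\si\le1/k$, and Lemma \ref{basic}(a) applies in the variable $v$.

\emph{Assume next that $c_3\ne0$.} Since $c_2=0$, we have $t/s^{m_1}\to0$.
Hence $n_w>w>m_1\ge2$. The identity
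\[
y_1g'''-(n_w-2)g''=c_3m_1(m_1-1)(m_1-n_w)\,y_1^{m_1-2}
\]
shows that $g'''(y_1^0)\ne0$. So $G$ is $1/3$-stable, which suffices if
$h>3$. If $h\le3$, then \eqref{height} gives $k\le h(1+1/w)<9/2$, and Lemma
\ref{cubic} applies.
\end{proof}

\subsubsection{Summation}

Let $\F_\rho$ consist of the phases \eqref{F} of one of the two families
with $s,t\le\rho$. Lemmas \ref{compact} and \ref{key} show that, for small
$\Om$,
\[
|J_{s,l}|\lesssim st\,(1+\La)^{-\si}\le st\,(1+\la z)^{-\si},\qquad
z:=s^At^D=2^{lD}s^n .
\]
Since $st=2^{-l(D/d-1)}z^{1/d}$, we obtain
\[
\sum_{s,l}|J_{s,l}|\lesssim
\sum_{l\ge0}2^{-l(D/d-1)}\sum_zz^{1/d}(1+\la z)^{-\si}.
\]
The sum in $l$ converges because $D>h\ge d$. Both $1/d$ and $\si$ are at
least $1/h$. By \eqref{sum}, the sum in $z$ is $O(\la^{-1/h})$, uniformly in
$l$, unless $1/d=\si=1/h$. In that case it is $O(\la^{-1/h}\log\la)$. But
then $m(P)=d=h$, so $\nu=1$ by Lemma \ref{shear}(ii). This proves
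\eqref{est} for $h>2$.

\subsection{The case where $h\le2<B$}

Now $D\ge3$ and $A+aD=n\le2(1+a)$, that is, $A+a(D-2)\le2$. Hence $a\le2$.
So $\psi$ has degree at most one, and by our normalization $\psi=0$ and
$f=\phi$. Moreover $A=0$. Indeed, $A\ge1$ would force $a=1$, and for $a=1$
the polynomial $P$ contains $x_2^B$. Thus $D=B$, $n=aB$ and $a(B-2)\le2$.
Since $m(P)\le2$, the polynomial $P$ is not a monomial. There are three
possibilities.

\begin{enumerate}
\item[(I)] $(B,a)=(4,1)$ or $(3,2)$. Then $d=h=2$.
\item[(II)] $B=3$ and $1<a<2$. After a scaling of $x_2$, $P$ is one of
\[
x_2^3+cx_1^4,\qquad x_2^3+cx_1^3x_2,\qquad x_2^3+cx_1^5\qquad(c\ne0),
\]
and $1/d$ is $7/12$, $5/9$ or $8/15$, respectively.
\item[(III)] $B=3$ and $a=1$. Then $P$ is a cubic form which is not a cube,
so it has a simple real linear factor. Taking this factor as $x_1$ and
completing a square, we may assume that $P=x_1x_2^2+cx_1^3$ with $c\in\RR$.
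(We no longer require $\pa_2^3\phi(0)\ne0$.)
\end{enumerate}

In all three cases, choose a smooth function $\chi$ with compact support $K$,
$0\notin K$, such that $\sum_r\chi(x_1/r,x_2/r^a)=1$ for $x\ne0$. Here $r$
runs through $2^{\mathbb Z}$. Then $J(\xi)=\sum_rJ_r$, where only small $r$
occur and
\begin{gather*}
J_r=r^{1+a}\int e^{i\la r^n(\phi_r(x)+\tau\cdot x)}
\eta(rx_1,r^ax_2)\chi(x)\,dx,\\
\phi_r(x):=r^{-n}\phi(rx_1,r^ax_2),\qquad
\tau:=\la^{-1}(r^{1-n}\xi_1,\,r^{a-n}\xi_2).
\end{gather*}
As $r\to0$, $\phi_r\to P$ in $C^\infty$. Fix a large constant $T$. For
$|\tau|\ge T$, an integration by parts gives
\begin{equation}\label{nonstat}
|J_r|\lesssim r^{1+a}(1+\la r^n)^{-1}.
\end{equation}
Since $1<d\le h$, the sum of the right-hand side over $r$ is
$O(\la^{-1/d})=O(\la^{-1/h})$ by \eqref{sum}. It remains to treat
$|\tau|\le T$. Here the limits of the phases have the form
$G=P+\tau\cdot x$.

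\subsubsection{Cases {\rm(I)} and {\rm(II)}}

We claim that $G$ is $1/d$-stable at every $x^0\ne0$. We may assume that
$x^0$ is a critical point of $G$.

In case (I) it suffices to see that $\nabla^2P(x^0)\ne0$. Otherwise Euler's
identity gives $\nabla P(x^0)=0$ and $P(x^0)=0$. Then $x_1^0\ne0$, because
$P$ contains $x_2^B$. So $m(P)\ge3$, a contradiction.

In case (II) it suffices to apply Lemma \ref{basic}(b) with some $j\le6$,
since $1/2+1/6>1/d$. For the first and third polynomials, $G$ is a sum of
two polynomials in one variable each, of degrees between $3$ and $5$. One of
them has non-zero second derivative at $x^0$, and we take for $j$ the degree
of the other, interchanging the variables if necessary. For the second
polynomial,
\[
\det\nabla^2G=36cx_1x_2^2-9c^2x_1^4 .
\]
If $x_2^0=0$, this is non-zero and Lemma \ref{basic}(c) applies. If
$x_2^0\ne0$, then $\pa_2^2G(x^0)\ne0$, and on the curve $\pa_2G=0$ the
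determinant equals $-12c\tau_2x_1-21c^2x_1^4$. So $(G^\flat)''$ vanishes to
order at most $4$. This proves the claim.

By Lemma \ref{compact}, for $|\tau|\le T$ and small $r$,
\begin{equation}\label{each}
|J_r|\lesssim r^{1+a}(1+\la r^n)^{-1/d}\le\la^{-1/d}.
\end{equation}
Summing the first bound by \eqref{sum} gives $O(\la^{-1/d}\log\la)$, which
is enough if $\nu=1$.

Let $\nu=0$. Then $\nabla P\ne0$ on $K$. In case (II) this is clear. In case
(I), a zero of $\nabla P$ would, as above, give $m(P)=2=d=h$, contrary to
Lemma \ref{shear}(ii). Hence \eqref{nonstat} also holds for $|\tau|\le1/T$,
if $T$ is large. When $r$ is halved, $|\tau|$ at least doubles. So only
boundedly many $r$ satisfy $1/T\le|\tau|\le T$, and by \eqref{each} each of
them contributes $O(\la^{-1/d})$.

\subsubsection{Case {\rm(III)}}

The function $x_1^{-2}(\pa_2\phi)(x_1,x_1z)$ is smooth and equals
$2z+O(x_1)$. By the implicit function theorem, $\pa_2\phi$ vanishes on a
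smooth curve $x_2=\gamma(x_1)=O(x_1^2)$. Thus
\[
\phi(x_1,\gamma(x_1)+v)=g(x_1)+v^2R(x_1,v),\qquad R=x_1+O(x_1^2+v^2).
\]
Let $\mu\in[3,\infty]$ be the order of vanishing of $g$ at $0$. Apply
\eqref{height} in the coordinates $(x_1,v)$, with $w=(\mu-1)/2$ and
$n_w=\mu$, or with $w\to\infty$ if $\mu=\infty$. This gives
\begin{equation}\label{hD}
\frac1h\le\frac12+\frac1{2\mu}.
\end{equation}

We claim that for $|\tau|\le T$ and small $r$,
\begin{equation}\label{D}
|J_r|\lesssim r^2(1+\la r^3)^{-1}
+\la^{-1/2}r^{1/2}(1+\la r^\mu)^{-1/(\mu+1)},
\end{equation}
where the last factor is omitted if $\mu=\infty$. By \eqref{sum}, the first
terms add up to $O(\la^{-1/d})$ and the second terms to
$O(\la^{-1/2-1/(2\mu)})$. So \eqref{hD} and \eqref{D} imply \eqref{est}.

To prove \eqref{D}, we may assume that $\La:=\la r^3\ge1$. By compactness
and a partition of unity, we may also assume that $\tau$ is close to a fixed
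$\tau^0$ and that the amplitude is supported near a fixed $x^0\in K$. Put
$G=P+\tau^0\cdot x$. If $\nabla G(x^0)\ne0$, Lemma \ref{basic}(c) gives the
first term of \eqref{D}. It also does so if $x_1^0=0$, since then
$\det\nabla^2G(x^0)=-4(x_2^0)^2\ne0$.

Otherwise $\pa_2G(x^0)=0$ and $\pa_2^2G(x^0)=2x_1^0\ne0$, and we apply
\eqref{sp} to $F=\phi_r+\tau\cdot x$. This proves \eqref{D} if $\mu=\infty$,
so let $\mu<\infty$. With $v:=x_2-\gamma(rx_1)/r$,
\[
F=r^{-3}g(rx_1)+\tau_1x_1+\tau_2r^{-1}\gamma(rx_1)
+\big[v^2R_r(x_1,v)+\tau_2v\big],
\]
where $R_r(x_1,v):=r^{-1}R(rx_1,rv)=x_1+O(r)$. Here and below, $O(r)$ is
meant in $C^\infty$. The substitution $v=\tau_2z$ turns the bracket into
$\tau_2^2(x_1z^2+z+O(r))$. Taking its critical value in $z$, we get
\[
F^\flat(x_1)=r^{-3}g(rx_1)+\tau_1x_1+\tau_2r^{-1}\gamma(rx_1)
-\tau_2^2\Big(\frac1{4x_1}+O(r)\Big).
\]
(For $\tau_2=0$ this is immediate.) No derivative of $1/x_1$ vanishes. So
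for small $r$ there are positive constants $C_1$, $C_2$ with
\[
|(F^\flat)^{(\mu)}|\ge C_1r^{\mu-3}-C_2\tau_2^2,\qquad
|(F^\flat)^{(\mu+1)}|\ge C_1\tau_2^2-C_2r^{\mu-2}.
\]
If $\tau_2^2\le C_1r^{\mu-3}/(2C_2)$, the first derivative displayed is
$\gtrsim r^{\mu-3}$ on the whole interval of integration. Otherwise the
second one is, for small $r$. In both cases van der Corput's lemma bounds
the $x_1$-integral in \eqref{sp} by $C(1+\la r^\mu)^{-1/(\mu+1)}$. This
gives \eqref{D}, and Theorem \ref{main} is proved. \qed

\section{Appendix: Proof of Lemma \ref{shear}}

For every $\psi$ with $\psi(0)=0$, the function $f$ vanishes to order $B$,
and $(0,B)\in\T(f)$. We first note two facts about a rational $a\ge1$.

If $a$ is an integer, then $f_a(-1,z)=\pm f_a(1,\pm z)$. Moreover, adding
$cy_1^a$ to $\psi$ replaces $f_a$ by $f_a(y_1,y_2+cy_1^a)$. So any real root
can be moved to $0$ without changing $n_a$ or the degree of $f_a$ in $y_2$.

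If $a$ has denominator $q\ge2$, then $f_a(\pm1,z)$ is a power of $z$ times a
polynomial in $z^q$. By \eqref{height}, its non-zero roots then have
multiplicity at most
\[
\frac{n_a}{qa}\le\frac{h(1+a)}{2a}<h.
\]
Together, these facts show that \emph{a real root of $f_a(\pm1,\cdot)$ of
multiplicity at least $h$ either is $0$, or $a$ is an integer and the root
can be moved to $0$.}

\medskip
(i) Let $k$ be the least integer greater than $\max\{h,2\}$. Call
$(\psi,a)$ \emph{admissible} if $f_a$ has degree at least $k$ in $y_2$. For
an admissible pair, $ka\le n_a\le h(1+a)$, so
\begin{equation}\label{bound}
a\le h/(k-h).
\end{equation}
Start from the admissible pair $(0,1)$, and repeat the following two steps.

\emph{Step 1.} As long as $y_2^k$ divides $f_a$, increase $a$ by turning the
supporting line about the lowest vertex on it, until it contains the next
compact edge. Such an edge exists, since otherwise all larger $a$ would be
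admissible, contrary to \eqref{bound}. The new pair is admissible. The
height of the lowest vertex drops each time, so eventually $y_2^k$ does not
divide $f_a$.

\emph{Step 2.} If $f_a(\pm1,\cdot)$ has no real root of multiplicity at
least $k$, stop. If it has one, the root is non-zero by Step 1, so $a$ is an
integer. Move the root to $0$. Now $y_2^k$ divides $f_a$, and we return to
Step 1.

The polynomial $\psi$ changes only at integer values of $a$, and $a$
increases strictly after each change. By \eqref{bound} the process stops,
and then $\deg\psi<a$ and $m(P)<k\le D$. This proves (i).

\medskip
(ii) Move a root of multiplicity $h$ to $0$, if it is not there already. The
monomial of $P$ of lowest degree in $y_2$ then has the exponent
$(n-ah,h)=(h,h)$. So $(h,h)$ is a vertex of the Newton polyhedron. These
coordinates are therefore adapted, their principal face is a vertex, and
$\nu=1$.

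\medskip
(iii) If $y^\al$ occurs in $f_w$, then
\[
\al_1+w\al_2\le A+wD,\qquad\al_1+a\al_2\ge A+aD.
\]
As $w<a$, it follows that $\al_2\ge D$ and then $\al_1\le A$. Moreover
$A<d\le h$, because $A+aD=(1+a)d$ and $D>d$. If $w<1$, then $f_w$ is a
multiple of $y_2^B$ and has no non-zero roots. If $w\ge1$, the exponents
$\al_2=(n_w-\al_1)/w$ lie in an interval of length $A/w<h$. This length
bounds the multiplicity of every non-zero root. \qed

\begin{thebibliography}{99}

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Nombre de points entiers dans
une famille homoth\'etique de domaines de $\RR^n$}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{10} (1977), 559--575.

\bibitem{Du} J.\,J.~Duistermaat, \emph{Oscillatory integrals, Lagrange
immersions and unfolding of singularities}, Comm. Pure Appl. Math.
\textbf{27} (1974), 207--281.

\bibitem{Gi} M.~Gilula, \emph{Some oscillatory integral estimates via real
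analysis}, arXiv:1611.00107.

\bibitem{Gb} M.~Greenblatt, \emph{Estimates for Fourier transforms of
surface measures in $\RR^3$ and PDE applications}, Rev. Mat. Iberoam.
\textbf{32} (2016), 419--446.

\bibitem{Gr} P.\,T.~Gressman, \emph{Uniform estimates for cubic oscillatory
integrals}, arXiv:0707.2557.

\bibitem{IKM} I.\,A.~Ikromov, M.~Kempe and D.~M\"uller, \emph{Estimates for
maximal functions associated with hypersurfaces in $\RR^3$ and related
problems of harmonic analysis}, Acta Math. \textbf{204} (2010), 151--271.

\bibitem{IMa} I.\,A.~Ikromov and D.~M\"uller, \emph{On adapted coordinate
systems}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2821--2848.

\bibitem{IM} I.\,A.~Ikromov and D.~M\"uller, \emph{Uniform estimates for the
Fourier transform of surface carried measures in $\RR^3$ and an application
to Fourier restriction}, J. Fourier Anal. Appl. \textbf{17} (2011),
1292--1332; arXiv:1010.2036.

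\bibitem{Ka} V.\,N.~Karpushkin, \emph{A theorem concerning uniform estimates
of oscillatory integrals when the phase is a function of two variables},
J. Soviet Math. \textbf{35} (1986), 2809--2826.

\bibitem{Mu} D.~M\"uller, \emph{Problems of harmonic analysis related to
finite type hypersurfaces in $\RR^3$, and Newton polyhedra},
arXiv:1208.6411.

\bibitem{PS} D.\,H.~Phong and E.\,M.~Stein, \emph{The Newton polyhedron and
oscillatory integral operators}, Acta Math. \textbf{179} (1997), 105--152.

\bibitem{St} E.\,M.~Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Va} A.\,N.~Varchenko, \emph{Newton polyhedra and estimates of
oscillating integrals}, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\end{thebibliography}

\end{document}
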